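# Global strong solutions of subcritical Grassmann SPDEs in twisted $L^p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the renormalised Langevin equation of the fermionic $\Psi^4$ model on the torus, globally in time and for every complex coupling, in the twisted non-commutative $L^p$ spaces of De Vecchi, Fresta, Gordina and Gubinelli. The result covers $\Psi^4_2$, $\Psi^4_3$ and their fractional versions in the whole subcritical range. At small coupling the solution converges in law to the Gibbs state. We also determine the exact range of covariances for which the two-dimensional Gibbs density exists in these spaces.

# Table of contents

1. Introduction
2. The Grassmann Langevin equation
3. Response fields
4. Multiscale analysis
5. Applications

Appendix A. Bounds on the covariance slices

# 1 Introduction

Albeverio, Borasi, De Vecchi and Gubinelli [ABDG22] realised Grassmann noise by bounded operators and solved fermionic Langevin equations with an ultraviolet cutoff. They left open the removal of the cutoff. The model problem is

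$$\partial_t\chi=-A^{s-2\theta}\chi+A^{-2\theta}\big(\lambda\chi|\chi|^2+\infty\,\chi\big)+\sqrt2A^{-\theta}\xi,\qquad A=m^2-\Delta, \tag{1.1}$$

on $\mathbb T^d$, where $m>0$ and $\xi$ is a Grassmann white noise. The usual Langevin dynamics is the case $s=1$, $\theta=0$. Renormalised products of the free field are unbounded, so the fixed point argument of [ABDG22] does not apply.

Chandra, Hairer and Peev [CHP25a, CHP25b] treat singular fermionic equations in locally $C^*$-algebras. Their solutions are local in time and come without moment bounds. De Vecchi, Fresta, Gordina and Gubinelli [DFGG25] introduced the twisted spaces $\mathbb L^p$, in which moments are available. For $d=2$, $s=1$ and $\frac{19}{40}<\theta<\frac12$ they obtained weak solutions of (1.1) by Girsanov's formula [DFGG25, Theorem 5.14], and they left open the problem of strong solutions. Subcritical Gibbs states at small coupling were constructed in [DFG22] from a different equation, whose time parameter is the scale.

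Our argument uses no fixed point. We write the $p$-th power of the $\mathbb L^p$ norm of the solution as a correlation function of $p$ copies of the field and of their response fields. This is a super-renormalisable fermionic theory, and causality makes its partition function equal to one. For a given $\lambda$, the high frequencies are weakly coupled and can be integrated out. The remaining ones need only a Pfaffian bound, since there is no denominator to control.

The results are the following.

a) For $\theta=0$, $d\in\{2,3\}$ and $d/4<s\leqslant1$, equation (1.1) has a global strong solution in every $\mathbb L^p$, $p<\infty$, for every $\lambda\in\mathbb C$ (Theorem 2.2). The lower bound on $s$ is optimal (Proposition 5.3).

b) The same holds for $d=2$, $s=1$ and all $0\leqslant\theta<\frac12$ (Theorem 2.2). In the range of [DFGG25], the weak solution is the law of this strong solution (Proposition 5.2).

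c) At small coupling the dynamics converges to the Gibbs state (Theorem 5.4).

d) For $d=2$, the Gibbs density exists in all $\mathbb L^p$ when $1-s<\frac14$, and this is optimal (Theorem 5.5). The range in [DFGG25, Theorems 5.1 and 5.3] is $1-s<\frac17$.

Response fields go back to [MSR73, Jan76]. The combination of tree expansions and Gram bounds is classical [GK85, Les87, SW00]; see [GMR21] for an exposition. The treatment of the time discontinuity follows [PS08]. Renormalisation group methods for singular SPDEs, with the coupling carrying a scaling dimension, are due to Kupiainen [Kup16] and Duch [Duc21].

Our solutions are defined as limits of renormalised approximations, and they do not depend on the cutoff function. We do not give an intrinsic uniqueness class, and we do not treat the infinite volume limit.

# 2 The Grassmann Langevin equation

## 2.1 Twisted spaces and white noise

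We work in the framework of [DFGG25, Sections 2.3 and 3.1]. Let $\omega=\mathrm{tr_H}(D\,\cdot)$ be a faithful normal state on a von Neumann algebra $\mathscr M$. For analytic $x\in\mathscr M$ put

$$[x]_\tau=D^\tau xD^{-\tau},\qquad T^{(p)}_\tau(x)=D^{\frac1{2p}}[x]_\tau D^{\frac1{2p}},\qquad \|x\|_{\mathbb L^p}=\sup_{|\tau|\leqslant1-\frac1{2p}}\|T^{(p)}_\tau(x)\|_p,$$

where $\|\cdot\|_p$ is Haagerup's norm. The space $\mathbb L^p$ is the corresponding completion. These norms increase with $p$, satisfy Hölder's inequality and dominate $|\omega(x)|$.

Let $\Lambda=\mathbb R\times\mathbb T^d$, with points $y=(t,x)$. We take for $\mathscr M$ the Araki–Wyss factor over $\mathcal H'\oplus L^2(\Lambda;\mathbb C^4)$ with scalar parameter $\mu\in(0,1)$ and generators $\gamma(f)$. The auxiliary space $\mathcal H'$ carries initial data. Let $\mathscr M_{-\infty}$ be the subalgebra over $\mathcal H'$, and $\mathscr M_0$ the one over $\mathcal H'$ and the functions supported in $\{t\leqslant0\}$.

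Fix a real, invertible, antisymmetric $4\times4$ matrix $U$, and write $|\chi|^2=\frac12\chi\cdot U^{-1}\chi$. The white noise

$$\xi(f)=(\mu^2-\mu^{-2})^{-1/2}\big(\gamma^*(Uf)+\gamma(\bar f)\big)$$

is anticommuting, with covariance $U\delta(y-y')$. We use two properties of this construction.

- **(F1)** The state is quasi-free, and the modular group multiplies $\gamma$ and $\gamma^*$ by scalars. Hence the fields $[\xi]_\tau$ and $[\xi^*]_\tau$ jointly obey Wick's rule. Their two-point functions are constant matrices, locally bounded in the twists, times $\delta(y-y')$.
- **(F2)** Elements of definite parity built over orthogonal subspaces commute up to the Grassmann sign, and $\omega$ factorises on their products.

## 2.2 Strong solutions

We consider two regimes:

- **(A)** $\theta=0$, $d\in\{2,3\}$ and $d/4<s\leqslant1$;
- **(B)** $d=2$, $s=1$ and $0<\theta<1/2$.

Set

$$L=A^{s-2\theta},\qquad z=2s-4\theta,\qquad\alpha_0=\tfrac d2-s,\qquad\kappa_0=z-2\alpha_0>0,\qquad k_0=\lfloor z/\kappa_0\rfloor,$$

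$$C(t)=A^{-s}e^{-|t|L},\qquad G(t)=\mathbf 1_{t>0}A^{-2\theta}e^{-tL}.$$

The stationary solution $X$ of the linear equation has covariance $UC$. The linear solution with initial datum $\chi_0$ is $\bar X_t=X_t+e^{-tL}(\chi_0-X_0)$.

A *Grassmann field in* $\mathscr N\subset\mathscr M$ is a distribution whose components take values in the $\mathbb L^\infty$ closure of a space of mutually anticommuting, odd, analytic elements of $\mathscr N$. We denote the Littlewood–Paley blocks by $\Delta_j$, $j\geqslant0$.

**Definition 2.1.** *An initial datum $\chi_0$ is admissible if one of the following holds.*

- **(I1)** *$\chi_0=X_0+h$, where $h\in C(\mathbb T^d;\mathbb L^\infty)$ is a Grassmann field in $\mathscr M_{-\infty}$.*
- **(I2)** *$3\alpha_0<z$, and $\chi_0$ is a Grassmann field in $\mathscr M_0$ with $\sup_x\|\Delta_j\chi_0(x)\|_{\mathbb L^\infty}\lesssim_\varepsilon2^{j(\alpha_0+\varepsilon)}$ for all $\varepsilon>0$.*

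Let $\rho\in C_c^\infty(\mathbb R^d)$ be real, even and equal to one near the origin. For $N\geqslant2$ put $P=P_N=\rho(-\mathrm i\nabla/N)$. The regularised equation is

$$\chi^N=\bar X+PG*\mathcal F_N,\qquad \mathcal F_N=\mathbf 1_{t\geqslant0}\big(\lambda\,P\chi^N|P\chi^N|^2+r\,P\chi^N\big). \tag{2.1}$$

**Theorem 2.2.** *Assume (A) or (B). There are $\eta>0$ and real polynomials $r=r_N(\lambda)=\sum_{k=1}^{k_0}r_{N,k}\lambda^k$, whose first coefficient is the Wick constant, with the following property. For every admissible $\chi_0$ and every $\lambda\in\mathbb C$ there are fields $\chi$ and $\mathcal F$, independent of $\rho$, such that for all $p,T<\infty$:*

*i. For $f\in C^1(\mathbb T^d)$ and large $N$, locally uniformly in $\lambda$,*

$$\sup_{t\leqslant T}\|\chi^N_t(f)-\chi_t(f)\|_{\mathbb L^p}\lesssim N^{-\eta}\|f\|_{C^1}.$$

*ii. For bounded Borel $g$ on $[0,T]\times\mathbb T^d$, we have $\mathcal F_N(g)\to\mathcal F(g)$ in $\mathbb L^p$, and $\chi=\bar X+G*\mathcal F$. For every $\beta>2(\alpha_0+z)/\kappa_0$ there is a constant $c$, independent of $T$, $\lambda$ and $g$, such that*

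$$\|\mathcal F(g)\|_{\mathbb L^p}\leqslant\exp\big(c(1+T)(1+|\lambda|)^\beta\big)\|g\|_\infty.$$

*iii. The element $\chi_t(f)\in\mathbb L^p$ is continuous in $t$ and entire in $\lambda$. It belongs to the closure of the algebra generated by $\chi_0$ and the noise on $[0,t]$.*

**Remark 2.3.** The inequality $3\alpha_0<z$ holds whenever $s=1$, so (I2) is available for $\Psi^4_2$, $\Psi^4_3$ and in regime (B). For $d=2$, $s=1$ we have $k_0=1$, and (2.1) is the Wick renormalised equation. For $d=3$, $s=1$ we have $k_0=2$.

To compare different cutoffs we also allow complex multipliers

$$P=\rho_0(-\mathrm i\nabla/N)+\zeta\rho_1(-\mathrm i\nabla/N),\qquad|\zeta|\leqslant N^\eta. \tag{2.2}$$

Here $\rho_0$ and $\rho_1$ are real and even, and range over fixed bounded subsets of $C_c^\infty(\mathbb R^d)$ and $C_c^\infty(\mathbb R^d\setminus\{0\})$ respectively.

**Lemma 2.4.** *Equation (2.1) has a unique global solution whose Fourier modes are continuous in $\mathbb L^\infty$. It is entire in $(\lambda,r,\zeta)$.*

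**Proof.** This is the argument of [ABDG22, Theorems 30 and 31]. The difference $\chi^N-\bar X$ has finitely many modes, which solve a polynomial ODE in the Banach algebra generated by $\bar X$. These modes anticommute, so their finitely many products solve a closed *linear* system. Its coefficients are continuous in time and polynomial in the parameters. This excludes blow-up and gives entire dependence. □

# 3 Response fields

Fix $I=[0,T]$. In Sections 3 and 4 all identities are between formal power series in the couplings. We take $r$ to be a polynomial with real coefficients in $\lambda$ and in the values of the symbol of $P$, vanishing at $\lambda=0$. It is specified in Definition 3.2.

## 3.1 Replicas

Fix an even $p$ and $|\tau|\leqslant1-\frac1{2p}$, and put

$$\mathsf M(x_1,\dots,x_p)=\mathrm{tr_H}\big(T^{(p)}_\tau(x_1)^*\,T^{(p)}_\tau(x_2)\cdots T^{(p)}_\tau(x_{p-1})^*\,T^{(p)}_\tau(x_p)\big).$$

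Then $\mathsf M(x,\dots,x)=\|T^{(p)}_\tau(x)\|_p^p$ and $|\mathsf M|\leqslant\prod_q\|x_q\|_{\mathbb L^p}$. Moving the powers of $D$ to the right gives, on analytic elements,

$$\mathsf M(x_1,\dots,x_p)=\omega\big([x_1^*]_{\tau_1}[x_2]_{\tau_2}\cdots[x_p]_{\tau_p}\big),\qquad|\tau_q|\leqslant2.$$

Let $\mathcal N(\psi)=\mathbf 1_I(\lambda\psi|\psi|^2+r\psi)$, and let $\Psi[\phi]$ be the formal solution of $\psi=\phi+P^2G*\mathcal N(\psi)$. On $I$ we have $\mathcal F_N=\mathcal N(\Psi[P\bar X])$.

Twists are algebra homomorphisms that preserve $\omega$. Adjoints reverse products, which changes the sign of a quadratic or cubic Grassmann monomial. Hence $\mathrm i\xi^*$ again has covariance $U$, and $\mathrm i\chi^{N*}$ solves (2.1) with noise $\mathrm i\xi^*$ and conjugate parameters.

Accordingly, let $(\lambda_q,P_q,g_q)$ be $(\lambda,P,g)$ for even $q$ and its conjugate for odd $q$. We treat the $\lambda_q$ as independent variables. By (F1) and (F2), up to a factor of modulus one,

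$$\mathsf M\big(\mathcal F_N(g),\dots,\mathcal F_N(g)\big)=\mathsf E_Y\mathsf E_\phi\prod_{q=1}^p\mathcal N_q\big(\Psi_q[\phi^q+Y^q]\big)(g_q). \tag{3.1}$$

Here $\phi^q$ and $Y^q$ are formal Grassmann fields, and $\mathsf E_\phi$ is Gaussian with covariance $U^{qq'}P_qP_{q'}C$. The matrices $U^{qq'}=-(U^{q'q})^{\mathsf T}$ are bounded uniformly in $\tau$, and $U^{qq}=U$. The field $Y^q(t)=P_qe^{-tL}\mathsf y^q$ carries the initial datum, as follows.

- In case (I1), $\mathsf y^q$ is a copy of $h$ or of $\mathrm ih^*$. To evaluate $\mathsf E_Y$, one orders a monomial by replica and applies $\mathsf M$.
- In case (I2), $\mathsf y^q$ is such a copy of $\chi_0$, plus an independent Gaussian with covariance $-U^{qq'}A^{-s}$. Indeed, $X_t-e^{-tL}X_0$ is built over positive times, and its covariance is $U\big(C(t-t')-A^{-s}e^{-(t+t')L}\big)$.

## 3.2 Causality

Introduce Grassmann fields $\tilde\phi^q$, and extend the covariance of $\phi$ to an antisymmetric form $\mathcal C$ by

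$$\mathcal C\big(\phi^q_a(y),\tilde\phi^{q'}_{a'}(y')\big)=\delta_{qq'}\delta_{aa'}P_q^2G(y-y'),\qquad\mathcal C(\tilde\phi,\tilde\phi)=0.$$

Note that $G$ vanishes at equal times. Let $\Gamma$ be the operator that contracts one pair of fields with $\mathcal C$, so that $e^\Gamma$ is Gaussian convolution. Put

$$V(\phi,\tilde\phi)=\sum_q\int_\Lambda\tilde\phi^q\cdot\mathcal N_q(\phi^q)\,\mathrm dy.$$

**Lemma 3.1.** *Let $\vartheta_q$ be Grassmann parameters and $\tilde g^q=\vartheta_qg_q$. Then*

$$\mathsf E_\phi\exp\Big(\sum_q\vartheta_q\,\mathcal N_q\big(\Psi_q[\phi^q+Y^q]\big)(g_q)\Big)=(e^\Gamma e^V)(Y,\tilde g). \tag{3.2}$$

*Moreover, every Feynman graph of $V$ has an uncontracted field $\tilde\phi^q$ for each replica $q$ that occurs among its vertices.*

**Proof.** Each vertex has exactly one field $\tilde\phi$. It can only be contracted with a vertex of the same replica at a strictly later time. The second claim follows by considering a latest vertex of each replica.

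Let $\Gamma_G$ be the part of $\Gamma$ that involves $G$. For a polynomial $O(\phi)$, set $\mathsf S(O)=e^{\Gamma_G}(Oe^V)|_{\tilde\phi=0}$. The second claim gives $\mathsf S(1)=1$. Wick's rule gives

$$\mathsf S\big(\phi^q(y)O\big)=\phi^q(y)\mathsf S(O)+\int P_q^2G(y-y')\,\mathsf S\big(\mathcal N_q(\phi^q)(y')O\big)\,\mathrm dy'.$$

Since $\mathcal N_q=O(\lambda_q)$, these relations determine $\mathsf S$ by induction on the order in the couplings and on the degree of $O$. The map $O\mapsto O(\Psi[\phi])$ satisfies the same relations, so it equals $\mathsf S$. To obtain (3.2), take $O=\exp V(\phi,\tilde g)$ and apply $e^{\Gamma-\Gamma_G}$. □

**Definition 3.2.** *Take one replica and $I=\mathbb R$. The counterterm is the polynomial $r=\sum_{k=1}^{k_0}r_k\lambda^k$ for which the part of $\log e^\Gamma e^V$ bilinear in $\tilde\phi$ and $\phi$ vanishes on constant $\phi$, up to and including order $k_0$.*

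This is well defined. Connected graphs are finite per unit volume, because the regularised covariances are bounded and integrable. By symplectic invariance, the bilinear part on constant $\phi$ is a scalar multiple of $\int\tilde\phi\cdot\phi$. At order $k$, this scalar is $r_k$ plus an expression in $r_1,\dots,r_{k-1}$. For $k=1$ the condition is Wick ordering.

Graphs with a single uncontracted $\tilde\phi$ involve only one replica, by Lemma 3.1. The same counterterm therefore makes the bilinear part vanish on constants, up to order $k_0$, in the theory with $p$ replicas.

# 4 Multiscale analysis

## 4.1 Slices and kernels

For small $\eta>0$ put

$$\alpha=\alpha_0+2\eta,\qquad\sigma=z-2\eta,\qquad\kappa=\sigma-2\alpha,\qquad\mathfrak d=2\alpha+2\sigma.$$

Let $\nu=\sigma$ in regime (A) and $\nu=0$ in regime (B). Let $\delta=\eta$ in case (I1) and $\delta=\alpha$ in case (I2). We fix $\eta$ so small that

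$$0<\delta\leqslant\alpha,\qquad\delta<\kappa,\qquad k_0\kappa<\sigma<(k_0+1)\kappa. \tag{4.1}$$

Define $J$ by $2^J\leqslant N<2^{J+1}$, and put $\varrho_j(t,x)=2^{jz}|t|+(2^j|x|)^\nu$.

A *point leg* is a component of $\phi^q(y)$ or of $\tilde\phi^q(y)$. In regime (A) we also use *difference legs*, which are the components of

$$\tfrac12\big(\phi^q(t',x')+\phi^q(t',2x-x')\big)-\phi^q(t,x). \tag{4.2}$$

Set $|\ell|_j=1$ for a point leg and $|\ell|_j=\min\{1,\varrho_j(y-y')\}$ for (4.2). The size of a leg at scale $j$ is

$$\mathfrak h_j(\ell)=2^{j\alpha}|\ell|_j\ \text{ for }\phi\text{-legs},\qquad\mathfrak h_j(\ell)=2^{j(\alpha+\sigma)}\ \text{ for }\tilde\phi\text{-legs}.$$

Let $\mathrm{dist}_j(\ell,\ell')$ be the minimum of $\varrho_j$ between the points of two legs. Put $e_j(\ell)=(1+2^{jz}t_\ell)^{-2}$, where $t_\ell\geqslant0$ is the earliest time in $\ell$.

The next lemma is proved in Appendix A.

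**Lemma 4.1.** *There are decompositions $\mathcal C=\sum_{j=0}^J\mathcal C_j$ and $Y=\sum_{j=0}^JY_j$ with the following properties. Each $\mathcal C_j$ is invariant under translations and under $x\mapsto-x$, and its $\phi\tilde\phi$ part is diagonal in the replicas and strictly retarded. There is a constant $K$, independent of $N$, $T$, $\tau$, $j$ and the multiplier (2.2), such that the bounds below hold for all legs if $j<J$, and for point legs if $j=J$.*

**(C1)** *For every real positive semidefinite matrix $u$ with unit diagonal,*

$$\big|\mathrm{Pf}\big(u_{ii'}\mathcal C_j(\ell_i,\ell_{i'})\big)\big|\leqslant\prod_iK\mathfrak h_j(\ell_i).$$

**(C2)**

$$\int_\Lambda\big(1+\mathrm{dist}_j(\ell,\ell'+y)\big)|\mathcal C_j(\ell,\ell'+y)|\,\mathrm dy+2^{-jz}\sup_t\int_{\mathbb T^d}|\mathcal C_j(\ell,\ell'+(t,x))|\,\mathrm dx\leqslant K2^{-j\mathfrak d}\mathfrak h_j(\ell)\mathfrak h_j(\ell').$$

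**(C3)**

$$\Big|\mathsf E_Y\prod_iY_{j_i}(\ell_i)\Big|\leqslant\prod_iK2^{j_i\delta}|\ell_i|_{j_i}e_{j_i}(\ell_i).$$

A *monomial* $\mathfrak m$ consists of three data:

- a product of $k\geqslant1$ couplings;
- a finite sequence $S$ of points of $\Lambda$;
- a product of legs and of *$Y$-legs* $Y_i(\ell)$, even in total number, all of whose points belong to $S$.

A *bulk kernel* $\mathsf V$ is a complex measure on monomials without $Y$-legs, invariant under translations of $\Lambda$ and under $x\mapsto-x$. It represents the polynomials

$$\mathsf V^I=\int\mathbf 1_{S\subset I\times\mathbb T^d}\,\mathfrak m\;\mathsf V(\mathrm d\mathfrak m).$$

A *boundary kernel* $\mathsf B$ is a complex measure on monomials with $S\subset I\times\mathbb T^d$, invariant under spatial translations. We also write $\mathsf B$ for $\int\mathfrak m\,\mathsf B(\mathrm d\mathfrak m)$.

For parameters $H\geqslant1$ and $\epsilon>0$, define

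$$|\mathfrak m|_j=(\epsilon2^{j\kappa})^k\prod_{\text{legs }\ell}H\mathfrak h_j(\ell)\prod_{Y\text{-legs }Y_i(\ell)}K2^{i\delta+j(\alpha-\delta)}|\ell|_ie_i(\ell),\qquad w_j(S)=1+\max_{y,y'\in S}\varrho_j(y-y'),$$

$$\|\mathsf V\|_j=2^{-j\mathfrak d}\int^*|\mathfrak m|_jw_j(S)\,|\mathsf V|(\mathrm d\mathfrak m),\qquad\|\mathsf B\|_j=2^{-j(\mathfrak d-z)}\int^*|\mathfrak m|_j\,|\mathsf B|(\mathrm d\mathfrak m).$$

The star means that the integral is taken per unit volume of $\Lambda$ for bulk kernels, and per unit volume of $\mathbb T^d$ for boundary kernels. In this section, constants do not depend on $H$, $\epsilon$, $N$, $T$ or the scales.

## 4.2 Integration of one slice

Let $\Gamma_j$ be the contraction operator of $\mathcal C_j$.

**Lemma 4.2.** *Let $H\geqslant H_0(K,\alpha)$, and let $V'=\mathsf V^I+\mathsf B$, with no difference legs if $j=J$. There are a bulk kernel $\mathsf W$, depending only on $\mathsf V$, and a boundary kernel $\mathsf W^\partial$ such that*

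$$(\log e^{\Gamma_j}e^{V'})(\phi+Y_j,\tilde\phi)=V'+\mathsf W^I+\mathsf W^\partial.$$

*For $I=\mathbb R$, $\mathsf B=0$ and $Y=0$, this holds with $\mathsf W^\partial=0$. Let $x_n$ bound the contribution of the orders $k\leqslant n$ to $\|\mathsf V\|_j+\|\mathsf B\|_j$. Then the contribution of these orders to $\|\mathsf W\|_{j-1}+\|\mathsf W^\partial\|_{j-1}$ is at most*

$$c\,x_n/H+\sum_{l=2}^n(c\,x_{n-1})^l. \tag{4.3}$$

**Proof.** The tree formula [BK87, AR98] states that

$$\log e^{\Gamma_j}e^{V'}=\sum_{l\geqslant1}\frac1{l!}\sum_{\mathcal T}\int\pi_{\mathcal T}(\mathrm du)\,\exp\Big(\sum_{v\leqslant v'}u_{vv'}\Gamma_j^{vv'}\Big)\prod_{vv'\in\mathcal T}\Gamma_j^{vv'}\;(V')^{\otimes l}.$$

Here $\mathcal T$ runs over the trees on $\{1,\dots,l\}$, and $\Gamma_j^{vv'}$ contracts a leg of the factor $v$ with a leg of the factor $v'$. Each $\pi_{\mathcal T}$ is a probability measure on positive semidefinite matrices with unit diagonal. The fields in all factors are identified at the end.

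Each leg is either used by a tree line, contracted by the exponential, replaced by a new $Y$-leg, or kept. The contracted legs produce a Pfaffian as in (C1). We give the resulting monomial the concatenation of the sequences $S$ of its vertices.

The term with $l=1$ and all legs kept is $V'$. Let $\mathsf W$ collect the other terms that have only bulk vertices and no new $Y$-leg, and let $\mathsf W^\partial$ collect the rest. A concatenation lies in $I\times\mathbb T^d$ exactly when all its pieces do, so the stated identities hold.

Relative to its weight $H\mathfrak h_j(\ell)$, a kept leg costs at most $2^{-\alpha}$ at scale $j-1$. A contracted or replaced leg costs at most $K/H$. The other factors of $|\mathfrak m|_jw_j$ do not increase when $j$ decreases. Put $b=2^{-\alpha}+2K/H$, and choose $H_0$ so that $b+1/H\leqslant2^{-\alpha/2}$.

For $l=1$, a monomial with $n_1$ legs acquires a factor at most

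$$b^{n_1}-2^{-\alpha n_1}\leqslant2n_1b^{n_1-1}K/H\leqslant c/H.$$

For $l\geqslant2$, a vertex with $n_v$ legs and degree $d_v$ in $\mathcal T$ acquires a factor at most

$$d_v!\binom{n_v}{d_v}H^{-d_v}b^{n_v-d_v}\leqslant d_v!\,(b+1/H)^{n_v}\leqslant d_v!.$$

It remains to integrate over positions. There are three cases.

*Terms of $\mathsf W$.* Since $\nu\leqslant2$, the weight $w_j$ of the concatenation is at most $c^l$ times the product of the weights of the vertices and of the factors $1+\mathrm{dist}_j$ of the tree lines. Integrate over the translations of the vertices, starting from the leaves. By (C2), each line gives $K2^{-j\mathfrak d}$, which cancels the normalisation of the vertex just removed.

*Terms with only bulk vertices and a new $Y$-leg.* Integrate the relative positions in the same way. Then integrate the overall time translation against the factor $e_j$ of one new $Y$-leg. This gives $2^{-jz}$, as the boundary norm requires.

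*Terms with a boundary vertex.* Root the tree at such a vertex. Remove bulk vertices as above. Remove boundary vertices by integrating over their spatial translations and using the second term in (C2). This gives $K2^{j(z-\mathfrak d)}$, which again cancels the normalisation.

There are $(l-2)!/\prod_v(d_v-1)!$ trees with given degrees, so $\sum_{\mathcal T}\prod_vd_v!\leqslant c^l\,l!$. Finally, if $l\geqslant2$ and the total order is at most $n$, then every vertex has order at most $n-1$. This proves (4.3). □

## 4.3 The renormalised flow

Set $V_J=V$ and $V_{j-1}=(\log e^{\Gamma_j}e^{V_j})(\phi+Y_j,\tilde\phi)$ for $0\leqslant j\leqslant J$. The proof of Lemma 3.1 shows that every term of $V_j$ contains $\tilde\phi$.

**Proposition 4.3.** *For $H$ large and then $\epsilon$ small, independently of $N$, $T$, $\tau$ and the multiplier (2.2), we have*

$$V_j=\mathsf V_j^I+\mathsf B_j,\qquad\|\mathsf V_j\|_j+\|\mathsf B_j\|_j\leqslant1,\qquad-1\leqslant j\leqslant J.$$

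*Every monomial of these kernels has a $\tilde\phi$-leg.*

**Proof.** *Construction.* Let $\mathsf V_J$ be the local kernel of $V$, with $S$ a single point, and let $\mathsf B_J=0$. The quartic part $\mathsf Q$ of $\mathsf V_J$ satisfies $\|\mathsf Q\|_j\leqslant c\epsilon H^4$ for all $j$, because $\kappa+4\alpha+\sigma=\mathfrak d$.

Given $\mathsf V_i$ and $\mathsf B_i$, let $\mathsf W_i$ and $\mathsf W_i^\partial$ be as in Lemma 4.2. We delete their monomials without $\tilde\phi$-legs, whose sum vanishes.

Call a bulk monomial *relevant* if it has order $k\leqslant k_0$ and its legs are two point legs $\tilde\phi(y)\phi(y')$. By reflection invariance, in the relevant part of $\mathsf W_i^I$ we may replace $\phi(y')$ by $\phi(y)$ plus the difference leg (4.2). In the difference term we add the reflected point to $S$, which does not change the times in $S$. In the other term we write

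$$\mathbf 1_{S\subset I\times\mathbb T^d}=\mathbf 1_{t\in I}+\big(\mathbf 1_{S\subset I\times\mathbb T^d}-\mathbf 1_{t\in I}\big).$$

This gives

$$\mathsf W_i^I=(\mathcal L\mathsf W_i)^I+(\mathcal R\mathsf W_i)^I+\mathsf D_i.$$

Here $\mathcal L\mathsf W_i$ consists of the local monomials $\tilde\phi(y)\phi(y)$ with $S=(y)$. The kernel $\mathcal R\mathsf W_i$ consists of the difference terms and of the monomials that were not relevant. The boundary kernel $\mathsf D_i$ comes from the bracket, and it is absent when $I=\mathbb R$.

The bracket is non-zero for a set of time translations of measure at most twice the time diameter of $S$. This is at most $2\cdot2^{-(i-1)z}w_{i-1}(S)$. Hence

$$\|\mathcal L\mathsf W_i\|_{i-1}+\|\mathsf D_i\|_{i-1}\leqslant c\|\mathsf W_i\|_{i-1}.$$

The monomials of order one in $\mathsf W_i$ sit at a single point and have undergone a contraction. They therefore contribute only to $\mathcal L\mathsf W_i$. In particular, no difference legs arise in regime (B), where $k_0=1$.

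Now define

$$\mathsf V_{i-1}=\mathsf V_i+\mathcal L\mathsf W_i+\mathcal R\mathsf W_i,\qquad\mathsf B_{i-1}=\mathsf B_i+\mathsf W_i^\partial+\mathsf D_i.$$

The same bulk kernels represent the flow with $I=\mathbb R$ and $Y=0$. Difference legs vanish on constants, so Definition 3.2 says that the counterterm equals $-\sum_{i=0}^J\mathcal L\mathsf W_i$. Therefore

$$\mathsf V_j=\mathsf Q+\sum_{i>j}\mathcal R\mathsf W_i-\sum_{0\leqslant i\leqslant j}\mathcal L\mathsf W_i,\qquad\mathsf B_j=\sum_{i>j}(\mathsf W_i^\partial+\mathsf D_i). \tag{4.4}$$

*Power counting.* Consider a monomial of order $k$ with $\tilde n\geqslant1$ $\tilde\phi$-legs, $n_\phi$ $\phi$-legs and $n_Y$ $Y$-legs. Put

$$E=k\kappa+\tilde n(\alpha+\sigma)+n_\phi\alpha+n_Y(\alpha-\delta)-\mathfrak d.$$

Lowering the scale by one multiplies its contribution by at most $2^{-E}$ in the bulk norm, and by at most $2^{-E-z}$ in the boundary norm.

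For a boundary monomial, parity and (4.1) give

$$E+z\geqslant\kappa-\delta+z-\sigma>0.$$

For a monomial of $\mathcal R\mathsf W_i$ we have $k\geqslant2$, and there are four cases.

- If $\tilde n\geqslant2$, then $E\geqslant k\kappa$.
- If $\tilde n=1$ and $n_\phi\geqslant3$, then $E\geqslant(k-1)\kappa$.
- If $\tilde n=n_\phi=1$ and $k>k_0$, then $E\geqslant(k_0+1)\kappa-\sigma>0$.
- If $\tilde n=n_\phi=1$ and $k\leqslant k_0$, then the $\phi$-leg is a difference leg $\ell$.

In the last case we use, for $j\leqslant i$,

$$w_j(S)|\ell|_j\leqslant2\cdot2^{-\nu(i-j)}w_i(S)|\ell|_i. \tag{4.5}$$

To check this, note that $\varrho_j\leqslant2^{-\nu(i-j)}\varrho_i$. This proves (4.5) when $|\ell|_i<1$. When $|\ell|_i=1$, put $\varrho=w_j(S)-1$ and use $(1+\varrho)\min\{1,\varrho\}\leqslant2\varrho$. Adding the reflected point changes $w_i$ by a bounded factor. By (4.5), the exponent in the last case improves to $E+\nu=k\kappa$.

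Finally, *raising* the scale by one multiplies the norm of $\mathcal L\mathsf W_i$ by at most $2^{k_0\kappa-\sigma}<1$. All sums in (4.4) are thus geometric. Order by order, we obtain

$$\|\mathsf V_j\|_j+\|\mathsf B_j\|_j\leqslant c\epsilon H^4+c\sum_i2^{-c'|i-j|}\big(\|\mathsf W_i\|_{i-1}+\|\mathsf W_i^\partial\|_{i-1}\big),\qquad c'>0.$$

*Induction on the order.* Let $x_n$ be the maximum over $j$ of the contribution of the orders $k\leqslant n$ to the left-hand side. It is finite by (4.3), since there are finitely many scales. Again by (4.3),

$$x_n\leqslant c_1\epsilon H^4+c_1x_n/H+c_1\sum_{l\geqslant2}(c_1x_{n-1})^l,\qquad x_0=0.$$

Take $H\geqslant2c_1$. For $\epsilon$ small, induction gives $x_n\leqslant4c_1\epsilon H^4\leqslant1$ for all $n$. □

# 5 Applications

## 5.1 Removal of the cutoff

Theorem 2.2 follows from an a priori bound that holds for all multipliers (2.2).

**Proposition 5.1.** *For $0\leqslant j\leqslant J$ and $|\lambda|\leqslant\epsilon2^{j\kappa}$,*

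$$\|\mathcal F_N(g)\|_{\mathbb L^p}\leqslant\exp\big(c(1+T)2^{j\mathfrak d}\big)\|g\|_\infty.$$

*The constants $\epsilon$ and $c$ do not depend on $N$, $T$, $j$ or the multiplier.*

**Proof.** We may assume that $p$ is even and $\|g\|_\infty\leqslant1$. By (3.1) and (3.2), the quantity $\mathsf M(\mathcal F_N(g),\dots,\mathcal F_N(g))$ is, up to a phase, the coefficient of $\vartheta_1\cdots\vartheta_p$ in

$$\mathsf E_Y\big(e^{\Gamma_0+\dots+\Gamma_j}e^{V_j}\big)(Y_0+\dots+Y_j,\tilde g).$$

Expand $e^{V_j}$. Each leg is contracted in some slice $i\leqslant j$, or replaced by some $Y_i$, or replaced by $\tilde g$. By (C1) and (C3), these choices cost in total at most

$$\sum_{i\leqslant j}2K\mathfrak h_i(\ell)+\mathbf 1_{\ell\text{ is a }\tilde\phi\text{-leg}}\leqslant H\mathfrak h_j(\ell).$$

This uses $\alpha>0$ and $H$ large. By (C3), the $Y$-legs already present cost at most their weights in $|\mathfrak m|_j$.

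The sum of the absolute values of all Taylor terms at $|\lambda_q|\leqslant\epsilon2^{j\kappa}$ is therefore at most

$$\exp\Big(|\mathbb T^d|\big(T2^{j\mathfrak d}\|\mathsf V_j\|_j+2^{j(\mathfrak d-z)}\|\mathsf B_j\|_j\big)\Big).$$

By Lemma 2.4, the left-hand side of (3.1) equals its Taylor series. Apply Proposition 4.3 and take the supremum over $\tau$. □

**Proof of Theorem 2.2.** Fix $R>0$, and let $j\geqslant0$ be minimal with $\epsilon2^{j\kappa}\geqslant R$. Let $N\geqslant2^j$ and $N\leqslant N'\leqslant2N$. Let $\rho$ and $\rho'$ be two cutoff functions, possibly equal. In (2.2) take

$$\rho_0=\rho,\qquad\rho_1=\rho'(N\,\cdot/N')-\rho.$$

The values $\zeta=0$ and $\zeta=1$ give the two regularised equations, each with its own counterterm from Definition 3.2.

The map $\zeta\mapsto\mathcal F_N(g)\in\mathbb L^p$ is entire. By Proposition 5.1 it is bounded on $|\zeta|\leqslant N^\eta$. Schwarz's lemma gives

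$$\big\|\mathcal F_N^\rho(g)-\mathcal F_{N'}^{\rho'}(g)\big\|_{\mathbb L^p}\leqslant2N^{-\eta}e^{c(1+T)2^{j\mathfrak d}}\|g\|_\infty,\qquad|\lambda|\leqslant R.$$

Summing over dyadic $N$ shows that $\mathcal F_N(g)$ converges at the rate $N^{-\eta}$, and that the limit does not depend on $\rho$. The bound in (ii) follows from Proposition 5.1, because $\mathfrak d/\kappa\to2(\alpha_0+z)/\kappa_0$ as $\eta\to0$.

Put $g_{t,f}(t')=G(t-t')f$ and define $\chi_t(f)=\bar X_t(f)+\mathcal F(g_{t,f})$. We have

$$\chi^N_t(f)=\bar X_t(f)+\mathcal F_N(P_Ng_{t,f}),\qquad\|g_{t,f}\|_\infty\lesssim\|f\|_\infty,\qquad\|(1-P_N)g_{t,f}\|_\infty\lesssim N^{-1}\|f\|_{C^1}.$$

This proves (i). The properties in (iii) hold for $\chi^N$ and pass to the uniform limit. □

The approximation in [DFGG25] uses the sharp projection $\Pi_N$ on the modes $|\mathbf k|\leqslant N$. It has the same limit.

**Proposition 5.2.** *Assume (B) with $\theta>1/4$. Let $\chi_0=X_0+h$ satisfy (I2), with $h\in C^1(\mathbb T^2;\mathbb L^\infty)$. For smooth $f$, the solution of the Wick renormalised equation (2.1) with $P=\Pi_N$ converges to $\chi_t(f)$ in $\mathbb L^p$, locally uniformly in $t$.*

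**Proof.** Take $\rho_0=\rho$ and $\rho_1=\mathbf 1_{\{|\cdot|\leqslant1\}}-\rho$. The function $\rho_1$ is bounded and supported in an annulus. We check that the proof of Lemma 4.1 still applies.

The bound (C1) uses only the modulus of the symbol of $P$. In (C2) we have $\nu=0$, and every term containing $\rho_1$ also contains $A^{-2\theta}$. Estimate its spatial $L^1$ norm by the $\ell^2$ norm of its symbol. This gives a factor $N^{1+2\eta-4\theta}$, which is at most one for small $\eta$.

In (C3), $\rho_1$ occurs only for $j\geqslant J-O(1)$. The Gaussian contributions depend only on $\ell^2$ norms. For $h$, the loss of a factor $N$ in the $L^1$ norm is compensated by $\|\Delta_jh(x)\|_{\mathbb L^\infty}\lesssim2^{-j}$.

Schwarz's lemma now applies as before. Finally, $\Pi_Ng_{t,f}\to g_{t,f}$ uniformly. □

Up to the normalisation of the noise, the limits in [DFGG25, Theorem 5.14] are therefore the conditional moments of $\chi$. We next show that regime (A) cannot be extended to smaller $s$.

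**Proposition 5.3.** *Let $\theta=0$, $0<s\leqslant d/4$, $\chi_0=X_0$ and $t>0$, and let $f\neq0$ be constant. Let $r_N$ be any entire functions with $r_N(0)=0$. Then $\sup_N\sup_{|\lambda|\leqslant R}\|\chi^N_t(f)\|_{\mathbb L^2}=\infty$ for every $R>0$.*

**Proof.** Otherwise, by Cauchy's estimate, the coefficient of $\lambda$ would be bounded for the norm $\omega(x^*x)^{1/2}\leqslant\|x\|_{\mathbb L^2}$. Its component in the third Wick chaos does not depend on $r_N$, and it is orthogonal to the other components. The squared norm of this component is bounded below by a multiple of

$$\sum_{\substack{\mathbf k_1+\mathbf k_2+\mathbf k_3=0\\|\mathbf k_i|\leqslant cN}}\frac{\prod_i\langle\mathbf k_i\rangle^{-2s}}{\sum_i\langle\mathbf k_i\rangle^{2s}}\gtrsim\sum_{2^l\leqslant c'N}2^{l(2d-8s)}.$$

The last sum diverges as $N\to\infty$. □

## 5.2 Convergence to the Gibbs state

Let $O$ be a polynomial in finitely many Fourier modes. Put

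$$W_N=\int_{\mathbb T^d}\Big(\frac\lambda2|P_NX_0|^4+r_N|P_NX_0|^2\Big)\mathrm dx,\qquad\omega_N^{(\lambda)}(O)=\frac{\omega(O(X_0)e^{W_N})}{\omega(e^{W_N})}.$$

**Theorem 5.4.** *Assume (A) or (B), and let $\chi_0=X_0$. There is $\lambda_0>0$ such that, for $|\lambda|<\lambda_0$ and every $O$, the denominators above do not vanish and*

$$\lim_{t\to\infty}\omega(O(\chi_t))=\lim_{N\to\infty}\omega_N^{(\lambda)}(O).$$

*In particular, both limits exist.*

**Proof.** Apply Proposition 4.3 with one replica, $Y=0$ and $I=[0,t]$. Set $\lambda_0=\epsilon2^{-\kappa}$. For trigonometric polynomials $f_1,\dots,f_n$, the Gaussian shift formula and Lemma 3.1 give

$$\omega\big(e^{\sum_i\vartheta_i\chi^N_t(f_i)}\big)=\omega\big(e^{\sum_i\vartheta_iX_t(f_i)}\big)\exp V_{-1}\Big(\sum_i\vartheta_ic_i,\sum_i\vartheta_iPg_{t,f_i}\Big).$$

Here $c_i(t')=\omega(X_t(f_i)\,PX_{t'})$, up to sign.

The functions $c_i$ are uniformly Lipschitz in time and $C^2$ in space, so $|c_i(\ell)|\lesssim|\ell|_{-1}$. The functions $Pg_{t,f_i}$ are uniformly bounded in $L^\infty_{t',x}\cap L^1_{t'}L^\infty_x$. Only monomials with at most $n$ legs contribute, and each has a $\tilde\phi$-leg that controls the overall time integral.

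Thus $\omega(O(\chi^N_t))$ is bounded uniformly in $t$, $N$, $|\lambda|\leqslant\lambda_0$ and the multiplier (2.2). As in Section 5.1, Schwarz's lemma shows that it converges to $\omega(O(\chi_t))$ *uniformly in* $t\geqslant0$.

Now fix $N$. Let $(x_i)$ be a finite set of real Fourier coordinates containing those in $O$ and in $W_N$, and let $\Sigma=A^{-s}U$ be their free covariance. By Itô's formula [DFGG25, Theorem 4.33], we have $\omega(O(\chi^N_t))=\omega((e^{t\mathcal G}O)(X_0))$, where, with left derivatives,

$$\mathcal GO=-\sum_i\big(L(x-\Sigma\,\partial W_N)\big)_i\,\partial_iO+\sum_{i,i'}(L\Sigma)_{ii'}\,\partial_{i'}\partial_iO.$$

The integration by parts formula $\omega(x_iO)=\sum_{i'}\Sigma_{ii'}\omega(\partial_{i'}O)$ yields $\omega((\mathcal GO)e^{W_N})=0$.

At $\lambda=0$ the matrix $\mathcal G$ is triangular. Zero is a simple eigenvalue, and the other eigenvalues are negative. Since $\mathcal G1=0$ for all $\lambda$, perturbation theory gives $e^{t\mathcal G}O\to\omega_N^{(\lambda)}(O)$ for $\lambda$ in an $N$-dependent neighbourhood of zero.

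By Vitali's theorem, $\pi_N(O)=\lim_{t\to\infty}\omega(O(\chi^N_t))$ exists and is holomorphic on $|\lambda|<\lambda_0$. On this disc it satisfies

$$\pi_N(O)\,\omega(e^{W_N})=\omega(Oe^{W_N}).$$

When $O$ is the product of all the coordinates, the right-hand side is $\mathrm{Pf}\,\Sigma\neq0$. Hence $\omega(e^{W_N})\neq0$ and $\pi_N=\omega_N^{(\lambda)}$. The uniform convergence allows us to exchange the limits in $t$ and $N$. □

## 5.3 The Gibbs density in twisted $L^p$ spaces

Let $d=2$ and $0<s\leqslant1$, and put $\mathcal V_N=\int_{\mathbb T^2}[\![\,|P_NX_0|^4]\!]\,\mathrm dx$, where the brackets denote Wick ordering. The parameter called $\theta$ in [DFGG25, Section 5.1] is $1-s$.

**Theorem 5.5.** *If $s>3/4$, then $e^{\lambda\mathcal V_N}$ converges in $\mathbb L^p$ for all $p<\infty$, locally uniformly in $\lambda\in\mathbb C$. If $s\leqslant3/4$, then $\sup_N\sup_{|\lambda|\leqslant R}\|e^{\lambda\mathcal V_N}\|_{\mathbb L^2}=\infty$ for every $R>0$.*

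**Proof.** Let $s>3/4$. As in Section 3.1, $\mathsf M(e^{\lambda\mathcal V_N},\dots,e^{\lambda\mathcal V_N})$ is the Gaussian expectation of $\exp\sum_q\lambda_q\mathcal V_N(\phi^q)$.

We run the flow of Section 4 on $\mathbb T^2$, with $w_j=1$ and only point $\phi$-legs. There are no boundary kernels. The slices are $U^{qq'}P_qP_{q'}\Delta_jA^{-s}$, with the blocks $j\geqslant J$ grouped together. Their kernels have $L^1$ norm $O(2^{j(2\eta-2s)})$, and their symbols have $\ell^1$ norm $O(2^{j(2\eta+2-2s)})$. So (C1) and the first bound in (C2) hold with

$$\alpha=1-s+2\eta,\qquad\mathfrak d=2.$$

Take $\kappa=2-4\alpha$. The first-order part of $V_j$ is the quartic term, Wick ordered with respect to $\mathcal C_0+\dots+\mathcal C_j$. Its norm is at most $c\epsilon H^4$. Every monomial of order $k\geqslant2$, constants included, has

$$E\geqslant2\kappa-2=2-8\alpha>0$$

for small $\eta$. Lemma 4.2 and the induction in Proposition 4.3 thus give $\|\mathsf V_j\|_j\leqslant1$, with no subtraction.

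The proof of Proposition 5.1 then gives $\|e^{\lambda\mathcal V_N}\|_{\mathbb L^p}\leqslant\exp(c\,2^{2j})$ for $j\leqslant J$ and $|\lambda|\leqslant\epsilon2^{j\kappa}$, for all multipliers (2.2). Schwarz's lemma gives the convergence.

For $s\leqslant3/4$ we have

$$\omega(\mathcal V_N^*\mathcal V_N)\gtrsim\sum_{\substack{\mathbf k_1+\dots+\mathbf k_4=0\\|\mathbf k_i|\leqslant cN}}\prod_i\langle\mathbf k_i\rangle^{-2s}\gtrsim\sum_{2^l\leqslant c'N}2^{l(6-8s)}\to\infty.$$

Cauchy's estimate completes the proof. □

**Remark 5.6.** For $s>3/4$, the expectation of the limit is entire in $\lambda$ and equals one at zero. The normalised Gibbs functional is therefore continuous on $\mathbb L^p$, $p>1$, for all $\lambda$ outside a discrete set. The last sum also shows that the exponent $1-3\theta$ in [DFGG25, Lemma 5.4] should read $1-4\theta$. That lemma is not used here.

# Appendix A Bounds on the covariance slices

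**Proof of Lemma 4.1.** *A kernel estimate.* Let $b\in\{1,2\}$, $n\geqslant0$ and $0<t\lesssim1$, and let $\iota$ be a multi-index. The kernel $\mathsf k$ of $\partial_x^\iota(tL)^ne^{-(tL)^b}$ satisfies

$$\int_{\mathbb T^d}(1+t^{-1/z}|x|)^\nu|\mathsf k(x)|\,\mathrm dx\lesssim t^{-|\iota|/z}. \tag{A.1}$$

By periodisation it suffices to work on $\mathbb R^d$. After rescaling, the symbol is a monomial times $F\big((\varepsilon^2+|\mathbf k|^2)^{z/2}\big)$, where $F(u)=u^ne^{-u^b}$ and $\varepsilon=mt^{1/z}$ is bounded. It decreases rapidly, with all derivatives, on $|\mathbf k|\geqslant1$.

Near zero, subtract the value of the second factor at the origin. Since $z\leqslant2$, the derivatives of order $n'$ of the remainder are $O(|\mathbf k|^{z-n'})$. Its dyadic piece on $|\mathbf k|\asymp2^{-l}$ therefore has weighted $L^1$ norm $O(2^{-l(z-\nu)})$. This is summable because $\nu<z$, which proves (A.1).

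*The slices.* Let $\varphi\in C_c^\infty(\mathbb R)$ be even and equal to one near zero. Put

$$G_0=(1-\varphi(2^zt))G,\qquad G_j=\big(\varphi(2^{jz}t)-\varphi(2^{(j+1)z}t)\big)G\quad(0<j<J),\qquad G_J=\varphi(2^{Jz}t)G.$$

For $C$ we use the identity

$$C(t)=2A^{-2\theta}\int_0^\infty(4\pi u)^{-1/2}e^{-t^2/4u}e^{-uL^2}\,\mathrm du.$$

Let $C_j$ be the contribution of $u\in[2^{-2(j+1)z},2^{-2jz}]$. This interval is extended to $\infty$ for $j=0$, and to $0$ for $j=J$. We define $\mathcal C_j$ from $C_j$ and $G_j$, and set $Y_j=P_qe^{-tL}\Delta_j\mathsf y^q$. All blocks $j\geqslant J$ are grouped into $Y_J$; only boundedly many of them survive $P_q$.

*Proof of (C2).* The operator $A^{-2\theta}$ has an integrable kernel, and it is present only when $\nu=0$. So (A.1) gives

$$\int_\Lambda(1+\varrho_j)|G_j|\lesssim2^{-jz},\qquad\int_\Lambda(1+\varrho_j)|C_j|\lesssim2^{-2jz}.$$

The $L^\infty_tL^1_x$ norms obey the same bounds with an extra factor $2^{jz}$. For $j=0$ we also use the exponential decay that comes from $m>0$. For $j<J$, each time derivative costs $2^{jz}$ and each space derivative costs $2^j$.

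Each multiplier $P_q$ costs at most $c\,2^{j\eta}$. Indeed, $\rho_0(-\mathrm i\nabla/N)$ is a convolution with bounded weighted $L^1$ norm, since $2^j\leqslant N$. For $j=J$, the second term of (2.2) costs $|\zeta|\leqslant N^\eta$. For $j<J$, write $\rho_1(\mathbf k)=|\mathbf k|^2\tilde\rho_1(\mathbf k)$; the cost is then $N^{\eta-2}2^{2j}\leqslant2^{j\eta}$. Since $\sigma=z-2\eta$, this proves (C2) for point legs.

A difference leg with $|\ell|_j=1$ is a combination of three point legs. If $|\ell|_j<1$, apply Taylor's formula and $\nu\leqslant2$. The leg is then $|\ell|_j$ times an integral, against measures of bounded mass, of $2^{-jz}\partial_t\phi$ and $2^{-2j}\partial_x^2\phi$ at points within $\varrho_j$-distance $O(1)$ of $y$. The derivative bounds therefore give (C2) for all legs.

*Proof of (C1).* A convolution kernel $\mathsf k$ can be written as $\mathsf k(y-y')=\langle\mathsf u_y,\mathsf v_{y'}\rangle$ in $L^2(\mathbb R\times\mathbb Z^d)$, with $\|\mathsf u_y\|\|\mathsf v_{y'}\|\lesssim\|\hat{\mathsf k}\|_{L^1}$. The symbol of $P$ is $O(\langle\mathbf k\rangle^\eta)$ and is supported in $|\mathbf k|\lesssim N$. Since $d-4\theta=2\alpha_0+z>0$, the explicit symbols give

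$$\|\widehat{P_qP_{q'}C_j}\|_{L^1}\lesssim2^{j(2\alpha_0+2\eta)}\leqslant2^{2j\alpha},\qquad\|\widehat{P_q^2G_j}\|_{L^1}\lesssim2^{j(2\alpha_0+z+2\eta)}=2^{j(2\alpha+\sigma)}.$$

For $j<J$, these bounds persist when rescaled derivatives are inserted. For $j=J$, the second bound holds with $G_J$ replaced by its even extension in time.

If $j=J$, order the legs by decreasing time, placing $\tilde\phi$-legs first in case of ties. This is the chronological device of [PS08]. The only $\phi\tilde\phi$ contractions are then those of a $\phi$-leg with a $\tilde\phi$-leg on its right, and they are given by the even extension.

In all cases, taking direct sums, we obtain vectors of norm $O(\mathfrak h_j(\ell_i))$ such that

$$\mathcal C_j(\ell_i,\ell_{i'})=\langle\mathsf u_i,\mathsf v_{i'}\rangle\qquad\text{for }i<i'.$$

Tensoring with unit vectors whose Gram matrix is $u$ accounts for the factors $u_{ii'}$. The Pfaffian is then the Fock vacuum expectation of $\prod_i\big(a(\mathsf u_i)+a^*(\mathsf v_i)\big)$. It is bounded by $\prod_i(\|\mathsf u_i\|+\|\mathsf v_i\|)$, which proves (C1).

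*Proof of (C3).* On the block $j$, the operator $e^{-tL}$ has $L^1$ and $L^2$ operator norms $O((1+2^{jz}t)^{-2})$. Derivatives and the multiplier $P_q$ have the same costs as above.

The functional $\mathsf M$ is bounded by the product of the $\mathbb L^\infty$ norms. The blocks of $h$ are $O(1)$ in case (I1), and those of $\chi_0$ are $O(2^{j(\alpha_0+\eta)})$ in case (I2). For the auxiliary Gaussian in (I2), use the Pfaffian bound just proved, with vectors of norm $O(2^{j\alpha_0})$. Including the factor $2^{j\eta}$ from $P_q$, each point leg costs $O(2^{j\delta}e_j(\ell))$. Difference legs are treated by Taylor's formula as before. □

# Bibliography

- [ABDG22] S. Albeverio, L. Borasi, F. C. De Vecchi and M. Gubinelli. Grassmannian stochastic analysis and the stochastic quantization of Euclidean fermions. *Probab. Theory Related Fields* 183 (2022), 909–995.
- [AR98] A. Abdesselam and V. Rivasseau. Explicit fermionic tree expansions. *Lett. Math. Phys.* 44 (1998), 77–88.
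- [BK87] D. C. Brydges and T. Kennedy. Mayer expansions and the Hamilton–Jacobi equation. *J. Stat. Phys.* 48 (1987), 19–49.
- [CHP25a] A. Chandra, M. Hairer and M. Peev. A dynamical Yukawa$_2$ model. *Comm. Math. Phys.* 406 (2025), article 2.
- [CHP25b] A. Chandra, M. Hairer and M. Peev. Noncommutative regularity structures. arXiv:2509.07948.
- [DFG22] F. C. De Vecchi, L. Fresta and M. Gubinelli. A stochastic analysis of subcritical Euclidean fermionic field theories. arXiv:2210.15047.
- [DFGG25] F. C. De Vecchi, L. Fresta, M. Gordina and M. Gubinelli. Non-commutative $L^p$ spaces and Grassmann stochastic analysis. *Probab. Theory Related Fields* 192 (2025), 949–1029. Statements are quoted from arXiv:2305.08497.
- [Duc21] P. Duch. Flow equation approach to singular stochastic PDEs. arXiv:2109.11380.
- [GK85] K. Gawędzki and A. Kupiainen. Gross–Neveu model through convergent perturbation expansions. *Comm. Math. Phys.* 102 (1985), 1–30.
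- [GMR21] A. Giuliani, V. Mastropietro and S. Rychkov. Gentle introduction to rigorous Renormalization Group: a worked fermionic example. arXiv:2008.04361.
- [Jan76] H.-K. Janssen. On a Lagrangean for classical field dynamics and renormalization group calculations of dynamical critical properties. *Z. Phys. B* 23 (1976), 377–380.
- [Kup16] A. Kupiainen. Renormalization group and stochastic PDEs. *Ann. Henri Poincaré* 17 (2016), 497–535.
- [Les87] A. Lesniewski. Effective action for the Yukawa$_2$ quantum field theory. *Comm. Math. Phys.* 108 (1987), 437–467.
- [MSR73] P. C. Martin, E. D. Siggia and H. A. Rose. Statistical dynamics of classical systems. *Phys. Rev. A* 8 (1973), 423–437.
- [PS08] W. de Siqueira Pedra and M. Salmhofer. Determinant bounds and the Matsubara UV problem of many-fermion systems. *Comm. Math. Phys.* 282 (2008), 797–818.
- [SW00] M. Salmhofer and C. Wieczerkowski. Positivity and convergence in fermionic quantum field theory. *J. Stat. Phys.* 99 (2000), 557–586.
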